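\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Bo}{\mathbb{B}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}

\title{On Brudnyi's Inequalities for Holomorphic Functions Along Complex Submanifolds of $\Co^{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brudnyi's theorem estimating a holomorphic function by its restriction to the graph of another one. The proof uses only the Schwarz lemma, the Poisson--Jensen formula and the three circle inequality. It covers all dimensions at once and yields smaller constants.
\end{abstract}

\section{Formulation of the Main Result}

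{\bf 1.1.} This paper is concerned with Bernstein type inequalities on the graph of a holomorphic function $f$, that is, with bounds for the growth of $g(z,f(z))$ where $g$ is a polynomial or a holomorphic function of controlled growth.

Inequalities of this kind on algebraic varieties are studied in [FN] and [RY]. For $f(z)=e^{z}$ they go back to Tijdeman [T].

Coman and Poletsky [CP1], [CP2] treat polynomials on the graphs of univariate entire functions of finite positive order. Their method rests on the fact that suitable fibres $f^{-1}(w)$ cannot be covered by a few small disks; in [CP2] this is derived from the Ahlfors theory of covering surfaces.

The related bounds for the number of zeros of $g(z,f(z))$ are applied to counting rational points in [CY] and [R].

In [Br1, Theorem 1.2] Brudnyi proved a local inequality in any number of variables and deduced from it an extension of the theorem of [CP2] to all nonpolynomial entire functions on $\Co^{n}$. Further applications are given in [Br2]. The only proof of this inequality known to us is the original one [Br1, sections 3--6]. Our purpose is to give a simpler proof.

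\medskip
\noindent{\bf 1.2.} We keep the notation of [Br1]. Thus $\Bo_{r}^{n}$ is the open Euclidean ball in $\Co^{n}$ with center $0$ and radius $r$, and $\Di_{r}(c)\subset\Co$ is the open disk with center $c$ and radius $r$. The center $0$ and the radius $1$ are omitted. We put
$$
M_{h}(r):=\sup_{\Bo_{r}^{n}}|h|,\qquad M_{h}(r,c):=\sup_{\Di_{r}(c)}|h|.
$$
Zeros are always counted with multiplicities. The {\em valency} $v_{h}(r)$ of a nonconstant univariate holomorphic function $h$ is the supremum over $c\in\Co$ of the number of zeros of $h-c$ in $\Di_{r}$. The {\em Bernstein index} of a function $h$ holomorphic in $\Di_{r}$ is
$$
b_{h}(r):=\sup\left\{\ln\frac{M_{h}(es,c)}{M_{h}(s,c)}\ :\ \overline{\Di_{es}(c)}\subset\Di_{r}\right\},
$$
with $b_{h}(r):=0$ for $h\equiv 0$. A complex line $l\subset\Co^{n}$ through $0$ is identified with $\Co$ by a linear isometry. The restrictions of $f(z)$ and $g(z,w)$ to $z\in l$ are denoted by $f_{l}$ and $g_{l}$. Finally,
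$$
g_{f}(z):=g(z,f(z)).
$$

The idea of our proof is the following observation in one variable.

\smallskip
{\em The difference $g_{f}-g(\cdot,w)$ is divisible by $f-w$. If $f-w$ has many zeros, then by the Schwarz lemma this difference grows fast. So if $g(\cdot,w)$ grows slowly, $g_{f}$ cannot be much smaller than $g(\cdot,w)$.}

\smallskip
Here it does not matter whether the zeros of $f-w$ are separated, or even distinct.

\medskip
\noindent{\bf 1.3.} Fix $r>0$, $1<t\leq 9$ and $M_{1},M_{2}>0$. For $f\not\equiv 0$ holomorphic in $\Bo_{tr}^{n}$ write $R_{f}(r,t,s):=M_{f}(r/t)/M_{f}(r/s)$, $s\geq t$. We assume that
\begin{equation}\label{hyp}
M_{f}(r/t)\geq M_{1},\qquad M_{f}(tr)\leq M_{2},\qquad R_{f}(r,t,t^{2})\geq t.
\end{equation}
In particular, $f$ is nonconstant. Put
$$
V_{f}(r,t):=\inf_{l}\{v_{f_{l}}(r/\sqrt{t})\ :\ f_{l}\neq {\rm const}\},\qquad
k(t,s):=\ln\frac{8e^{\pi^{2}}s\sqrt{t}}{(\sqrt{t}-1)^{2}}.
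$$
Let $N_{f}(r,t):=V_{f}(r,t)=v_{f}(r/\sqrt{t})$ if $n=1$, and
\begin{equation}\label{N}
N_{f}(r,t):=\max\left\{V_{f}(r,t),\ \sup_{s\geq t}\frac{\ln(R_{f}(r,t,s)/\sqrt{t})}{k(t,s)}\right\}\quad\text{if } n\geq 2.
\end{equation}
In both cases $N_{f}(r,t)\geq 1$.

\begin{D}\label{class}
Let $p,q\geq 0$. The class ${\cal F}_{p,q}(r;t;M_{2})$ consists of the functions $g$ holomorphic in $\Bo_{tr}^{n}\times\Di_{3M_{2}}$ such that
\begin{align}
M_{g_{l}(\cdot,w)}(tr)&\leq e^{p}M_{g_{l}(\cdot,w)}(r)&&\text{for all lines $l\ni 0$ and all $w\in\Di_{3M_{2}}$,}\label{p}\\
b_{g(z,\cdot)}(3M_{2})&\leq q&&\text{for all $z\in\Bo_{tr}^{n}$.}\label{q}
\end{align}
\end{D}

We set
$$
\kappa:=\frac{\sqrt{t}-1}{\sqrt{t}+1}\in\Big(0,\frac12\Big],\qquad
\lambda:=\ln\frac{1+t}{2\sqrt{t}}=\ln\frac{1+\kappa^{2}}{1-\kappa^{2}}.
$$

\begin{Th}\label{main}
Let $f$ satisfy \eqref{hyp} and let $p\leq\lambda N_{f}(r,t)$. Then every $g\in{\cal F}_{p,q}(r;t;M_{2})$ satisfies
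\begin{equation}\label{concl}
\sup_{\Bo_{tr}^{n}\times\Di_{M_{2}}}|g|\leq\left(\frac{a_{1}(t)M_{2}}{M_{1}}\right)^{a_{2}(t)(p+q)}M_{g_{f}}(r)
\end{equation}
with
$$
a_{1}(t):=\frac{50}{\kappa},\qquad a_{2}(t):=\frac{12}{\kappa^{2}}.
$$
In particular, the right-hand side of \eqref{concl} bounds both $\sup_{\Bo_{r}^{n}\times\Di_{M_{2}}}|g|$ and $M_{g_{f}}(tr)$.
\end{Th}

\begin{R}
{\rm The last assertion contains [Br1, Theorem 1.2] together with its explicit constants. Indeed, the upper bounds for $a_{1}(t)$ and $a_{2}(t)$ stated there are, respectively,
$$
\frac{300(\sqrt{t}+1)t^{3/2}}{(t-1)^{2}}=\frac{300}{\kappa^{2}}\left(\frac{\sqrt{t}}{\sqrt{t}+1}\right)^{3}\geq\frac{75}{\kappa}
$$
and
$$
\frac{36(\sqrt{t}+1)^{2}+162\ln\frac{108e}{\sqrt{t}-1}}{(\sqrt{t}-1)^{4}}
=\frac{1}{\kappa^{2}}\left(\frac{36}{(\sqrt{t}-1)^{2}}+\frac{162\ln\frac{108e}{\sqrt{t}-1}}{(t-1)^{2}}\right)\geq\frac{19}{\kappa^{2}}.
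$$
As $t\to 1$, the order of $a_{2}(t)$ is reduced from $(t-1)^{-4}\ln\frac{1}{t-1}$ to $(t-1)^{-2}$.}
\end{R}

From [Br1] we retain the general plan: pass to a line on which $f$ is large, find a value $c$ which $f$ takes often on that line, estimate $g(\cdot,w)$ for $w$ near $c$, and use the Bernstein index to reach the other $w$. Comparison of $g_{f}$ with the slices $g(\cdot,w)$ through the fibres of $f$ goes back to [CP1], [CP2].

The difference lies in the estimate of $g(\cdot,w)$. In [Br1] one counts the critical values of $f$, constructs a well separated fibre by a covering space argument, reaches this fibre by means of a Markov type inequality, and finds in it a point outside the exceptional disks of Cartan's lemma. All this is replaced by Proposition \ref{key}, a quantitative form of the observation of section 1.2. For $n\geq 2$ the proof in [Br1] also needs a growth theorem for multivalent functions and further applications of the Markov and Cartan inequalities. In their place we use Jensen's formula and one analytic disk.

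Section 2 records some consequences of the theorem. The proof is given in sections 3--5 and uses no result of the papers cited above.

\section{Applications and Examples}

Under the hypotheses of Theorem \ref{main}, let $g\not\equiv 0$ and put
$$
C:=\frac{12}{\kappa^{2}}\ln\frac{50M_{2}}{\kappa M_{1}}.
$$
Then $g_{f}\not\equiv 0$, and as in [Br1, section 2.1] we get the following estimates, now with a smaller constant.
\begin{itemize}
\item[(1)] ({\em Bernstein type inequality}) Since $\ln M_{g_{f}}(s)$ is convex in $\ln s$,
$$
M_{g_{f}}(ts)\leq e^{C(p+q)}M_{g_{f}}(s),\qquad 0<s\leq r.
$$
\item[(2)] ({\em Jensen type inequality}) For $n=1$ the function $g_{f}$ has at most $C(p+q)/\ln\frac{1+t^{2}}{2t}$ zeros in $\Di_{r}$. Indeed, by \eqref{mob} below, the Blaschke factor for $\Di_{tr}$ of such a zero is bounded by $\frac{2t}{1+t^{2}}$ in $\Di_{r}$.
\end{itemize}

\begin{E}
{\rm (Cf.\ [Br1, Example 2.2].) For a homogeneous polynomial $f$ of degree $d\geq 1$ take $t=9$, $M_{1}=M_{f}(r/9)$ and $M_{2}=M_{f}(9r)$. Then $\kappa=1/2$ and $V_{f}(r,9)=d$. Hence for $p\leq d\ln(5/3)$ inequality \eqref{concl} holds with the factor $(100\cdot 81^{d})^{48(p+q)}$. A restriction $p=O(d)$ is necessary, because $g(z,w)=w-f(z)$ lies in ${\cal F}_{d\ln 9,\,1}(r;9;M_{2})$ and $g_{f}\equiv 0$.}
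\end{E}

\section{Auxiliary Results}

The facts in this section are classical; we put them in the form needed later.

\medskip
\noindent{\bf 3.1.} We use two intermediate radii
$$
\sigma:=t^{1/2},\qquad \rho:=t^{3/4},\qquad 1<\sigma<\rho<t.
$$
From $\sigma\leq 3$, $\kappa\leq 1/2$ and the series $\lambda=2(\kappa^{2}+\kappa^{6}/3+\cdots)$ we get
\begin{equation}\label{num}
2\kappa^{2}\leq\lambda\leq\frac{32}{15}\kappa^{2},\qquad
1-\frac{1}{\sigma}\geq\frac{1}{\sigma}-\frac{1}{t}=\frac{\sigma+1}{\sigma^{2}}\,\kappa\geq\frac{4}{9}\kappa.
\end{equation}

Let $h$ be holomorphic with $|h|\leq T$ in $\Bo_{R}^{n}$, and let $0<\theta<1$, $\mu\geq 1$. The Hadamard three circle inequality, applied on lines through $0$, gives $M_{h}(\theta R)\leq M_{h}(\theta^{\mu}R)^{1/\mu}\,T^{1-1/\mu}$. Thus, for $\epsilon>0$,
\begin{equation}\label{three}
M_{h}(\theta R)\geq\epsilon T\quad\Longrightarrow\quad M_{h}(\theta^{\mu}R)\geq\epsilon^{\mu}T.
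\end{equation}

\noindent{\bf 3.2.} For $F\not\equiv 0$ holomorphic in $\Di_{t}$ we count the zeros in $\Di_{\sigma}$ with weights:
$$
\nu(F):=2\kappa\sum_{a\in\Di_{\sigma},\ F(a)=0}\omega(a),\qquad \omega(a):=\frac{\sigma-|a|}{\sigma+|a|}.
$$
Note that
\begin{equation}\label{omega}
\omega(a)\geq\frac{t-1}{t+1}=\frac{2\kappa}{1+\kappa^{2}}\geq\frac{8}{5}\kappa\quad\text{for } |a|\leq 1/\sigma.
\end{equation}
The next statement is the Schwarz lemma for several zeros, cf.\ [VP, Lemma 1].

\begin{Lm}\label{schwarz}
If $F\not\equiv 0$ and $h$ are holomorphic in $\Di_{t}$, then
$$
M_{Fh}(1)\leq e^{-\nu(F)}M_{Fh}(\sigma).
$$
\end{Lm}
{\bf Proof.} Recall that
\begin{equation}\label{mob}
\left|\frac{x-y}{1-\overline{y}x}\right|\leq\frac{\alpha+\beta}{1+\alpha\beta}\quad\text{for } |x|\leq\alpha<1,\ |y|\leq\beta<1.
\end{equation}
Hence, for $|z|\leq 1$ and $a\in\Di_{\sigma}$,
$$
\left|\frac{\sigma(z-a)}{\sigma^{2}-\overline{a}z}\right|\leq\frac{\sigma(1+|a|)}{\sigma^{2}+|a|}=\frac{1-\kappa\omega(a)}{1+\kappa\omega(a)}\leq e^{-2\kappa\omega(a)}.
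$$
The factor on the left has modulus $1$ for $|z|=\sigma$. Divide $Fh$ by the product of these factors over the zeros of $F$ in $\Di_{\sigma}$ and apply the maximum principle.\quad $\Box$

\medskip
\noindent{\bf 3.3.} We also need the usual estimate for a holomorphic quotient.

\begin{Lm}\label{div}
Let $F$ and $h$ be holomorphic in $\Di_{t}$, with $|F|\leq 1$ and $M_{F}(1)\geq 1/A>0$. Then
$$
M_{h}(\sigma)\leq A^{2/\kappa^{2}}M_{Fh}(\rho).
$$
\end{Lm}
{\bf Proof.} Choose $y$ with $|y|\leq 1$ and $|F(y)|\geq 1/A$, and let $|z|\leq\sigma$. The Poisson kernels of $\Di_{\rho}$ at these points satisfy
$$
P_{y}\geq\frac{\rho-1}{\rho+1}\geq\kappa,\qquad
P_{z}\leq\frac{\rho+\sigma}{\rho-\sigma}=\frac{(\sqrt{\sigma}+1)^{2}}{\sigma-1}\leq\frac{2}{\kappa}.
$$
The functions $\ln|h|$ and $\ln|F|$ are subharmonic, and $\ln|F|\leq 0$. Integrating over $\partial\Di_{\rho}$ with respect to normalized arc length, we obtain
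\begin{align*}
\ln|h(z)|&\leq\int P_{z}\ln|Fh|+\int P_{z}\ln\frac{1}{|F|}
\leq\ln M_{Fh}(\rho)+\frac{2}{\kappa^{2}}\int P_{y}\ln\frac{1}{|F|}\\
&\leq\ln M_{Fh}(\rho)+\frac{2}{\kappa^{2}}\ln\frac{1}{|F(y)|}.\qquad\Box
\end{align*}

\section{Two Univariate Results}

{\bf 4.1.} The following proposition is the main step of the proof.

\begin{Proposition}\label{key}
Let $n=1$, $g\in{\cal F}_{p,q}(1;t;1)$ and $A\geq 50/\kappa$. Let $f$ be holomorphic in $\Di_{t}$ and let $c\in\Di$. Assume that
$$
|f|\leq 1,\qquad M_{f-f(0)}(1)\geq 6/A,\qquad \nu(f-c)\geq p+\kappa^{2}.
$$
Then
$$
M_{g(\cdot,w)}(1)\leq A^{2}M_{g_{f}}(\rho)\quad\text{whenever}\quad |w-c|\leq\delta:=2A^{-3/\kappa^{2}}.
$$
\end{Proposition}
{\bf Proof.} By the triangle inequality, $M_{f-b}(1)\geq 3/A$ for every $b\in\Co$. In particular, Lemma \ref{schwarz} with $F=f-c$ and $h=1$ gives $3/A\leq 2e^{-p}$, so that $e^{p}\leq A$.

Fix $w$ with $|w-c|\leq\delta$; then $|w|<2$. Put $G:=g(\cdot,w)$. The quotient $(g(z,\xi)-g(z,w))/(\xi-w)$ is holomorphic in $(z,\xi)\in\Di_{t}\times\Di_{3}$. Substituting $\xi=f(z)$ we find a function $h$, holomorphic in $\Di_{t}$, such that
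$$
u:=g_{f}-G=(f-w)h.
$$
Lemma \ref{div} with $F=(f-w)/3$ gives $M_{h}(\sigma)\leq\frac13A^{2/\kappa^{2}}M_{u}(\rho)$. Now apply Lemma \ref{schwarz} to the function $(f-c)h$, which differs from $u$ by at most $\delta M_{h}(\sigma)$ in $\Di_{\sigma}$. Using $e^{p}\leq A$ we get
$$
M_{u}(1)\leq e^{-p-\kappa^{2}}M_{u}(\sigma)+2\delta M_{h}(\sigma)
\leq\Big(e^{-\kappa^{2}}+\frac43A^{1-1/\kappa^{2}}\Big)e^{-p}M_{u}(\rho).
$$
Since $\kappa^{2}\leq 1/4$, the expression in parentheses is at most $1-\frac78\kappa^{2}+\frac43A^{-3}\leq 1-\frac12\kappa^{2}$. By \eqref{p} we have $e^{-p}M_{u}(\rho)\leq M_{G}(1)+M_{g_{f}}(\rho)$. Therefore
$$
M_{G}(1)\leq M_{u}(1)+M_{g_{f}}(1)\leq\Big(1-\frac{\kappa^{2}}{2}\Big)M_{G}(1)+2M_{g_{f}}(\rho).
$$
Thus $M_{G}(1)\leq 4\kappa^{-2}M_{g_{f}}(\rho)\leq A^{2}M_{g_{f}}(\rho)$.\quad $\Box$

\medskip
\noindent{\bf 4.2.} To handle the second term in \eqref{N} we must produce the value $c$ from the growth of $f$. We do this by averaging Jensen's formula over $c$, a standard device of Nevanlinna theory due to H.~Cartan, see [H, Chapter 1].

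\begin{Lm}\label{level}
Let $f$ be holomorphic in $\Di_{t}$ and let $s\geq t$. Assume that $|f|<K$ in $\Di_{1/s}$ and $M_{f}(1/\sigma)>K$. Then there is $c$ with $|c|=K$ such that
$$
\nu(f-c)\geq\frac{16}{5}\kappa^{2}\cdot\frac{\ln(M_{f}(1/\sigma)/K)}{k(t,s)}.
$$
\end{Lm}
{\bf Proof.} For $|c|=K$ let $a$ run over the zeros of $f-c$ in $\Di_{\sigma}$. Jensen's formula reads
$$
J(c):=\sum_{a}\ln\frac{\sigma}{|a|}=\int\ln|f-c|-\ln|f(0)-c|,
$$
where the integral is the mean value over $\partial\Di_{\sigma}$. For each $b\in\Co$ the mean of $\ln|b-c|$ over $|c|=K$ equals $\ln K+\ln^{+}(|b|/K)$. So the mean of $J$ is $\int\ln^{+}(|f|/K)$, and we fix $c$ for which $J(c)$ is at least this number. The function $\ln^{+}(|f|/K)$ is nonnegative and subharmonic, and the Poisson kernel of $\Di_{\sigma}$ at a point $x$ is at most $1/\omega(x)$. Hence, by \eqref{omega},
$$
J(c)\geq\int\ln^{+}\frac{|f|}{K}\geq\frac85\kappa\ln\frac{M_{f}(1/\sigma)}{K}.
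$$

Every zero $a$ satisfies $|a|\geq 1/s$. So for $y:=\ln(\sigma/|a|)$ we have $2+y\leq 2+\ln(\sigma s)\leq k(t,s)$, and
$$
\omega(a)=1-\frac{2}{e^{y}+1}\geq\frac{y}{2+y}\geq\frac{y}{k(t,s)}.
$$
Summing over $a$ we get $\nu(f-c)\geq 2\kappa J(c)/k(t,s)$, as required.\quad $\Box$

\section{Proof of Theorem \ref{main}}

{\bf 5.1. Normalization.} After rescaling $z$ and $w$ we may assume that $r=1$ and $M_{2}=1$. Then $M_{1}\leq 1$, and $|f|<1$ by the maximum principle. Put
$$
N:=N_{f}(1,t)\geq 1,\qquad A:=\frac{50}{\kappa M_{1}},\qquad T:=\sup_{\Bo_{t}^{n}\times\Di}|g|.
$$
We have to show that $T\leq A^{12(p+q)/\kappa^{2}}M_{g_{f}}(1)$.

It suffices to do this for $p\geq\kappa^{2}$. Indeed, if $0<p<\kappa^{2}$, choose an integer $j$ with $\kappa^{2}\leq jp\leq 2\kappa^{2}\leq\lambda N$, apply the result to $g^{j}\in{\cal F}_{jp,jq}(1;t;1)$, and take $j$th roots. The case $p=0$ follows by letting $p$ decrease to $0$.

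\medskip
\noindent{\bf 5.2. Choice of the line.} Let $(z_{0},w_{0})$ be a maximum point of $|g|$ on $\overline{\Bo^{n}}\times\overline{\Di}$. By \eqref{p},
$$
T\leq e^{p}|g(z_{0},w_{0})|<\infty.
$$
Let $z_{*}$ be a point with $\|z_{*}\|=1/t$ and $|f(z_{*})|=m:=M_{f}(1/t)\geq M_{1}$.

Take a complex affine line through $z_{*}$ and $z_{0}$, and let $d$ be its distance from $0$. It meets $\Bo_{t}^{n}$ and $\overline{\Bo^{n}}$ in concentric disks of radii $\sqrt{t^{2}-d^{2}}$ and $\sqrt{1-d^{2}}$, whose ratio is at least $t>\sigma$. Parametrize the larger disk affinely by $\Di$. Then $z_{*}$ and $z_{0}$ correspond to points of modulus at most $1/\sigma$. Composing with a M\"obius transformation and using \eqref{mob}, we obtain a holomorphic map $\varphi:\Di\to\Bo_{t}^{n}$ with
$$
\varphi(0)=z_{*},\qquad\varphi(\zeta_{0})=z_{0},\qquad|\zeta_{0}|\leq\frac{2\sigma}{1+\sigma^{2}}=e^{-\lambda}.
$$
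Apply \eqref{three} to $g(\varphi(\cdot),w_{0})$ with $\theta=e^{-\lambda}$, $\epsilon=e^{-p}$ and $\mu=\lambda^{-1}\ln A$. This gives a point $z_{1}=\varphi(\zeta_{1})$, $|\zeta_{1}|\leq 1/A$, such that
\begin{equation}\label{one}
T\leq A^{p/\lambda}|g(z_{1},w_{0})|.
\end{equation}

The Schwarz lemma for $\varphi-z_{*}$ and $f\circ\varphi-f(z_{*})$ yields
$$
\|z_{1}-z_{*}\|\leq\frac{2t}{A}\leq\frac49\kappa,\qquad |f(z_{1})-f(z_{*})|\leq\frac{2}{A}\leq\frac49\kappa m.
$$
Also, $|f(0)|\leq M_{f}(1/t^{2})\leq m/t$ by \eqref{hyp}. In view of \eqref{num} it follows that
\begin{equation}\label{z1}
\|z_{1}\|\leq\frac{1}{\sigma},\qquad|f(z_{1})|\geq\frac{m}{\sigma},\qquad|f(z_{1})-f(0)|\geq\frac49\kappa m\geq\frac{6}{A}.
\end{equation}
Let $l$ be the complex line through $0$ and $z_{1}$. By \eqref{z1}, $f_{l}$ is nonconstant.

\medskip
\noindent{\bf 5.3. Choice of the value $c$.} We claim that there is $c\in\Di$ with
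\begin{equation}\label{c}
\nu(f_{l}-c)\geq p+\kappa^{2}.
\end{equation}
Write $p+\kappa^{2}=\frac{16}{5}\kappa^{2}N_{0}$. By \eqref{num}, $p+\kappa^{2}\leq(\lambda+\kappa^{2})N\leq\frac{47}{15}\kappa^{2}N$, so that $0<N_{0}<N$. By the definition of $N$, one of the following two cases occurs.

(1) $V_{f}(1,t)>N_{0}$. Then $f_{l}$ takes some value $c\in\Di$ more than $N_{0}$ times in $\Di_{1/\sigma}$, and \eqref{c} follows from \eqref{omega}.

(2) $\ln(R_{f}(1,t,s)/\sigma)>N_{0}\,k(t,s)$ for some $s\geq t$. Put $K:=M_{f}(1/s)<1$. Then $|f_{l}|<K$ in $\Di_{1/s}$ by the maximum principle, while \eqref{z1} gives
$$
\frac{M_{f_{l}}(1/\sigma)}{K}\geq\frac{m}{\sigma K}=\frac{R_{f}(1,t,s)}{\sigma}>1.
$$
So \eqref{c} follows from Lemma \ref{level}.

\medskip
\noindent{\bf 5.4. End of the proof.} The disk $\Di_{2}(c)$ contains $w_{0}$, and its closure lies in $\Di_{3}$. By \eqref{q} we can apply \eqref{three} to $g(z_{1},\cdot)$ in this disk, with the bound $M_{g(z_{1},\cdot)}(2,c)$ and with $\theta=1/e$, $\epsilon=e^{-q}$, $\mu=3\kappa^{-2}\ln A$. We get a point $w_{1}$ such that $|w_{1}-c|\leq 2A^{-3/\kappa^{2}}$ and
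\begin{equation}\label{two}
|g(z_{1},w_{0})|\leq A^{3q/\kappa^{2}}|g(z_{1},w_{1})|.
\end{equation}
By \eqref{z1} and \eqref{c}, Proposition \ref{key} applies to $f_{l}$ and $g_{l}$. It gives
\begin{equation}\label{last}
|g(z_{1},w_{1})|\leq A^{2}M_{g_{f}}(\rho).
\end{equation}
Since $\lambda\geq 2\kappa^{2}$ and $p\geq\kappa^{2}$, we have $p/\lambda+2\leq 3p/\kappa^{2}$. Thus \eqref{one}, \eqref{two} and \eqref{last} imply
$$
M_{g_{f}}(\rho)\geq A^{-3(p+q)/\kappa^{2}}\,T.
$$
Finally, $|g_{f}|\leq T$ in $\Bo_{t}^{n}$. So \eqref{three} with $R=t$, $\theta=t^{-1/4}$ and $\mu=4$ yields
$$
M_{g_{f}}(1)\geq A^{-12(p+q)/\kappa^{2}}\,T.
$$
This proves Theorem \ref{main}.\quad $\Box$

\begin{thebibliography}{CP2}

\bibitem[Br1]{Br1} A. Brudnyi, On local behavior of holomorphic functions along complex submanifolds of $\Co^{N}$, Invent. Math. {\bf 173} (2008), 315--363. Statements and sections are numbered as in arXiv:0708.3449.

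\bibitem[Br2]{Br2} A. Brudnyi, Bernstein type inequalities for restrictions of polynomials to complex submanifolds of $\Co^{N}$, arXiv:1612.08736.

\bibitem[CP1]{CP1} D. Coman and E. A. Poletsky, Measures of transcendency for entire functions, Michigan Math. J. {\bf 51} (2003), 575--591.

\bibitem[CP2]{CP2} D. Coman and E. A. Poletsky, Transcendence measures and algebraic growth of entire functions, Invent. Math. {\bf 170} (2007), 103--145.

\bibitem[CY]{CY} G. Comte and Y. Yomdin, Zeroes and rational points of analytic functions, arXiv:1608.02455.

\bibitem[FN]{FN} C. Fefferman and R. Narasimhan, A local Bernstein inequality on real algebraic varieties, Math. Z. {\bf 223} (1996), 673--692.

\bibitem[H]{H} W. K. Hayman, Meromorphic Functions, Clarendon Press, Oxford, 1964.

\bibitem[R]{Ra} A. Rainer, B\'ezout bounds and rational points on quasianalytic graphs, arXiv:2610.21725.

\bibitem[RY]{RY} N. Roytwarf and Y. Yomdin, Bernstein classes, Ann. Inst. Fourier (Grenoble) {\bf 47} (1997), 825--858.

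\bibitem[T]{T} R. Tijdeman, On the number of zeros of general exponential polynomials, Indag. Math. {\bf 33} (1971), 1--7.

\bibitem[VP]{VP} A. J. van der Poorten, On the number of zeros of functions, Enseign. Math. {\bf 23} (1977), 19--38.

\end{thebibliography}
\end{document}
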